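\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Ndlt}{\mathrm{Ndlt}}
\newcommand{\supp}{\mathrm{Supp}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\newcommand{\ru}[1]{\lceil #1\rceil}

\begin{document}

\title[Semiampleness of logbig positive parts]{A short proof of the semiampleness of logbig positive parts of CKM Zariski decompositions}
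\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of Cacciola's two theorems on the semiampleness of the positive part of a Zariski decomposition, for DLT pairs and for LC pairs of dimension at most three.
Besides resolution of singularities, it uses only Kawamata--Viehweg vanishing and Shokurov non-vanishing on smooth varieties.
\end{abstract}
\maketitle

\section{Introduction}

A basic question about a $\Q$-Cartier divisor $D$ on a normal complex projective variety $X$ is whether the ring
$$R(X,D):=\bigoplus_{m\geq 0}H^0(X,\cO_X(\rd{mD}))$$
is finitely generated. We consider it when $X$ carries an effective boundary $\D$ and
\begin{description}
\item[A] $D$ is big;
\item[B] there is a rational $a\geq 0$ for which $aD-(K_X+\D)$ is nef.
\end{description}
The answer is positive for KLT pairs by \cite{BCHM10}. For LC pairs some positivity along the LC centers is needed, as the examples in \cite[Section 8]{Cac14} show.

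One approach, which goes back to \cite{Kaw87}, uses Zariski decompositions. Let $f:Z\to X$ be a birational morphism from a normal projective variety, and define $\D_Z$ by $K_Z+\D_Z=f^*(K_X+\D)$. An equality of $\Q$-Cartier divisors $f^*D=P+N$ is a \emph{$\Q$-CKM Zariski decomposition} if $P$ is nef, $N\geq 0$, and for some integer $k>0$ making $kD$ and $kP$ Cartier we have
$$H^0(Z,\cO_Z(mkP))=H^0(Z,\cO_Z(mkf^*D))\quad\text{for all }m\geq 1.$$
Semiampleness of $P$ then gives finite generation of $R(X,D)$. The following is \cite[Conjecture 2b]{Cac14}; its case $Z=X$ is Conjecture 2 of that paper. Here \emph{logbig} means big, and big on every LC center.

\begin{conjecture}
Assume that $(X,\D)$ is LC, that $\D\geq 0$, and that $D$ satisfies \textup{\textbf{A}} and \textup{\textbf{B}}. If $f^*D=P+N$ is a $\Q$-CKM Zariski decomposition with $P$ logbig for $(Z,\D_Z)$, then $P$ is semiample and $R(X,D)$ is finitely generated.
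\end{conjecture}

The main results of \cite{Cac14} are two cases of this statement. We reprove both, in the general forms given in the body of that paper. Write $\D_Z^+$ for the part of $\D_Z$ with positive coefficients.

\begin{theorem}[see Theorem \ref{dlt}]\label{intro-dlt}
The Conjecture is true when $(Z,\D_Z^+)$ is DLT, and in particular when $Z=X$ and $(X,\D)$ is DLT.
\end{theorem}

\begin{theorem}[see Corollary \ref{dim3}]\label{intro-3}
The Conjecture is true when $\dim X\leq 3$.
\end{theorem}

The existing proofs follow two separate routes. Theorem \ref{intro-dlt} is reduced in \cite{Cac14} to Fujino's basepoint-free theorem \cite[Theorem 5.1]{Fuj12}. That theorem rests on a vanishing theorem for logbig divisors, on an induction on the dimension which carries a saturation condition for b-divisors to the components of the boundary, and on the Kawamata--Shokurov method. The proof of Theorem \ref{intro-3} is much longer: it uses Nakamaye's theorem, the birational behaviour of augmented base loci, two successive perturbations of the boundary, and Ambro's criterion \cite[Theorem 2.1]{Amb05}.

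For $Z=X$ and $N=0$ the Conjecture follows from the theory of quasi-log varieties (see \cite{Amb03} and \cite[Theorem 1.5]{Fuj16}). Birkar and Hu used the Minimal Model Program to obtain finite generation in every dimension, first with a Zariski decomposition \cite[Theorem 1.6]{BH13} and then without one \cite[Corollary 1.3]{BH14}. They assume that the augmented base locus $\B_+(D)$ contains no LC center, which is more restrictive than the logbigness of $P$.

We use none of these results. We fix a log-resolution and consider the strata of the reduced part of the boundary. Kawamata--Viehweg vanishing extends sections across one stratum at a time (Lemma \ref{extension}). If $P$ is not semiample, we choose a \emph{minimal stratum $W$ meeting the stable base locus}. The pair induced on $W$ is KLT along that locus, so a single step of the classical basepoint-free argument gives a new section on $W$ (Lemma \ref{step}). This section vanishes on the smaller strata, hence it extends to the whole variety, and this is a contradiction.

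In this way semiampleness is never proved on a stratum, so there is no induction on the dimension and no saturation condition to pass down. Moreover, no bigness is needed on the strata from which the extension starts. This is why Theorem \ref{intro-3} comes out of the same argument, and it gives the Conjecture in any dimension if the non-DLT locus has dimension at most one (Theorem \ref{lc}). We do not prove the Conjecture in general.

The ingredients are not new. Lemma \ref{step} is the usual step of Kawamata and Shokurov, in a form close to Step 3 of the proof of \cite[Theorem 2.1]{Amb05}. Lemma \ref{extension} is an elementary relative of the Reid--Fukuda vanishing theorem (see \cite{Fuj00a} and \cite[Theorem 7.3]{Amb03}). Saturation is Shokurov's notion, and we use it to lift sections as in \cite{Fuj00a, Fuj12, Cac14}. The boundary $\D_Z-aN$ is taken from \cite{Cac14}; compare \cite[Theorem 2.2]{Amb05}. Our contribution is the way these are combined in Theorem \ref{criterion}.

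\section{Preliminaries}

\subsection{Notation and conventions}
The ground field is $\mathbb{C}$, and closed subsets carry their reduced structure. In a \emph{pair} $(Z,B)$ the variety $Z$ is normal and projective and $K_Z+B$ is $\Q$-Cartier, but the $\Q$-divisor $B$ need not be effective. We write $B=B^+-B^-$, with $B^+$ and $B^-$ effective and without common components.

The pair is \emph{LC} if all discrepancies are $\geq -1$. Its \emph{LC centers} are then the finitely many images in $Z$ of the divisors with discrepancy $-1$. It is \emph{SNC} at a point if, near that point, $Z$ is smooth and $\supp(B)$ has simple normal crossings. We let $\Ndlt(Z,B)$ be the union of the LC centers at whose generic point the pair is not SNC. This set has codimension at least two because $Z$ is normal, and it is empty for DLT pairs by \cite[Definition 2.37]{KM98}.

Every divisor on a point is big. For a closed set $C$, we say that $P_{|C}$ is semiample if $\cO_Z(mP)_{|C}$ is globally generated for some Cartier multiple $mP$ with $m>0$. The condition is void if $C=\emptyset$.

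Recall that a semiample divisor has a finitely generated ring, and that the domain $R(X,D)$ is finitely generated as soon as one of its Veronese subrings is. So in the Conjecture only the semiampleness of $P$ has to be proved.

\begin{remark}\label{subtract}
Let $(Z,B)$ be LC and let $Q\geq 0$ be $\Q$-Cartier. Replacing $B$ by $B-Q$ raises the discrepancy of a divisor $T$ over $Z$ by $\ord_T(Q)$. Hence $(Z,B-Q)$ is LC, and each of its LC centers is an LC center of $(Z,B)$ not contained in $\supp(Q)$.
\end{remark}

\subsection{Log-resolutions, vanishing and non-vanishing}
Every pair has a projective log-resolution which is an isomorphism over the open set where the pair is SNC (\cite{Sza94}; see also \cite[Theorem 10.45]{Kol13}). We also use Hironaka's principalization of ideals, and the theorems of Kawamata--Viehweg and Shokurov in the following form.

\begin{theorem}[{\cite[Theorems 2.64 and 3.4]{KM98}}]\label{classical}
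Let $W$ be a smooth projective variety, $B$ a $\Q$-divisor with SNC support and $P$ a nef Cartier divisor. Assume that $tP-(K_W+B)$ is nef and big for some rational $t>0$. Then:
\begin{enumerate}
\item $H^1(W,\cO_W(mP-\rd{B}))=0$ for every integer $m\geq t$;
\item if $\rd{B}\leq 0$, then $H^0(W,\cO_W(mP-\rd{B}))\neq 0$ for all $m\gg 0$.
\end{enumerate}
\end{theorem}

\subsection{Zariski decomposition and saturation}

\begin{definition}\label{sat}
A $\Q$-Cartier divisor $P$ is \emph{saturated} for a pair $(Z,B)$ if there is an integer $k>0$ such that $kP$ is Cartier and
$$H^0(Z,\cO_Z(mkP+\ru{B^-}))=H^0(Z,\cO_Z(mkP))\quad\text{for all }m\geq 1.$$
\end{definition}

\begin{lemma}\label{zariski}
Let $(X,\D)$ be a pair with $\D\geq 0$, let $f^*D=P+N$ be a $\Q$-CKM Zariski decomposition, and put $B:=\D_Z-aN$ with $a\in\Q$. Then $P$ is saturated for $(Z,B)$, and
\begin{equation}\label{identity}
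(a+1)P-(K_Z+B)=P+f^*(aD-(K_X+\D)).
\end{equation}
\end{lemma}

\begin{proof}
The identity follows from $aP+aN=af^*D$. Take $k$ as in the definition of the decomposition; passing to a multiple, assume $k\geq a$. As $\D\geq 0$, we have $\ru{B^-}\leq kN+F$ for some effective $f$-exceptional divisor $F$. Therefore, for $m\geq 1$,
\begin{align*}
H^0(Z,\cO_Z(mkP+\ru{B^-}))&\subseteq H^0(Z,\cO_Z(mkf^*D+F))\\
&=H^0(Z,\cO_Z(mkf^*D))=H^0(Z,\cO_Z(mkP)).\qedhere
\end{align*}
\end{proof}

\section{Semiampleness via strata}

Let $Y$ be a smooth projective variety and let $B_Y$ be a $\Q$-divisor with SNC support and coefficients $\leq 1$. Write
$$\rd{B_Y}=S-E,$$
where $S$ is the sum of the components with coefficient $1$ and $E=\ru{B_Y^-}$.

A \emph{stratum} is either $Y$ itself or an irreducible component of an intersection of components of $S$. Strata are smooth, none of them lies in $\supp(E)$, and the intersection of two strata is a union of strata. For a stratum $W$, let $\partial W$ be the union of the strata strictly contained in $W$. It is the reduced divisor cut on $W$ by the components of $S$ which do not contain $W$.

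If $S_W$ is the sum of the components of $S$ which do contain $W$, then $B_W:=(B_Y-S_W)_{|W}$ has SNC support and
\begin{equation}\label{adjunction}
K_W+B_W=(K_Y+B_Y)_{|W},\qquad \rd{B_W}=\partial W-E_{|W}.
\end{equation}

Let $\Sigma$ be a union of strata which contains $\partial W$ but not $W$. Then $\Sigma\cap W=\partial W$ as sets. The same holds as schemes: in local analytic coordinates $\cI_\Sigma$ and $\cI_W$ are generated by squarefree monomials, so their sum is radical. Since $\cI_\Sigma/(\cI_\Sigma\cap\cI_W)\simeq(\cI_\Sigma+\cI_W)/\cI_W$, we obtain an exact sequence
\begin{equation}\label{sequence}
0\to\cO_W(-\partial W)\to\cO_{\Sigma\cup W}\to\cO_\Sigma\to 0,
\end{equation}
whose first map is extension by zero.

\begin{lemma}\label{extension}
Let $P$ be a nef Cartier divisor on $Y$, let $t>0$ be rational and let $\Sigma$ be a union of strata. Assume that $tP-(K_Y+B_Y)$ is nef and big on every stratum not contained in $\Sigma$. Then, for $m\geq t$, every section of $\cO_\Sigma(mP+E)$ extends to $Y$.
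\end{lemma}

\begin{proof}
If $\Sigma\neq Y$, let $W$ be minimal among the strata not contained in $\Sigma$, so that $\partial W\subseteq\Sigma$. By \eqref{adjunction} and Theorem \ref{classical}(i),
$$H^1(W,\cO_W((mP+E)_{|W}-\partial W))=H^1(W,\cO_W(mP_{|W}-\rd{B_W}))=0.$$
By \eqref{sequence} the section extends to $\Sigma\cup W$. After finitely many such steps we reach $Y$.
\end{proof}

The next lemma will be applied to a single stratum.

\begin{lemma}\label{step}
Let $W$, $B$, $P$, $t$ be as in Theorem \ref{classical}. Let $\Lambda\subseteq H^0(W,\cO_W(P))$ be a subspace whose common zero set $\G$ is non-empty and meets no component of $B$ with coefficient $\geq 1$. Then for all $m\gg 0$ there is a non-zero rational section $s$ of $\cO_W(mP)$, with $\dv(s)\geq\rd{B}$, which is not a regular section vanishing on $\G$.
\end{lemma}

\begin{proof}
If $\Lambda=0$, then $\G=W$ and $\rd{B}\leq 0$, and the claim is Theorem \ref{classical}(ii). So assume $\Lambda\neq 0$.

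Put $H:=tP-(K_W+B)$ and choose a $\Q$-divisor $G_0\geq 0$ with $H-G_0$ ample. Let $h:W'\to W$ be a sequence of smooth blow-ups which is a log-resolution of $B$, $G_0$ and the base ideal of $\Lambda$. Write
$$K_{W'}+B'=h^*(K_W+B),\qquad h^*P=M+R,$$
with $M$ free, $R\geq 0$ and $\supp(R)=h^{-1}(\G)$. The pair $(W,B)$ is KLT near $\G$, so no component of $B'$ with coefficient $\geq 1$ meets $R$.

There is an exceptional $\Q$-divisor $F\geq 0$ such that $h^*(H-G_0)-F$ is ample. Let $G$ be a small positive rational multiple of $h^*G_0+F$. Then $\rd{B'+G}=\rd{B'}$, and $A:=h^*H-G$ is ample because $H$ is nef.

Let $c>0$ be the smallest number such that some component $T$ of $R$ has coefficient $1$ in $B'+G+cR$. Let $R'$ be the reduced sum of the other components of $R$. Choose a rational $0<\varepsilon<c$ with $A+\varepsilon R'$ ample, and set
$$\Theta:=B'+G+cR-\varepsilon R'\geq B'.$$
The support of $\Theta$ is SNC, the coefficient of $T$ is $1$, and every other component meeting $T$ has coefficient $<1$. Moreover
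$$(t+c)h^*P-(K_{W'}+\Theta)=A+\varepsilon R'+cM$$
is ample. By Theorem \ref{classical}(ii) for $(T,(\Theta-T)_{|T})$, the sheaf $\cO_T(mh^*P-\rd{\Theta}+T)$ has a non-zero section for all $m\gg 0$. By Theorem \ref{classical}(i) for $(W',\Theta)$, this section lifts to $W'$.

View the lift as the pullback of a rational section $s$ of $\cO_W(mP)$. Then
$$\ord_T(h^*s)=0,\qquad \dv(h^*s)\geq\rd{\Theta}-T\geq\rd{B'},$$
where the last inequality holds because $\Theta\geq B'$ and $T$ has coefficient $<1$ in $B'$. Pushing forward gives $\dv(s)\geq\rd{B}$. Since $h(T)\subseteq\G$ and $\ord_T(h^*s)=0$, the section $s$ cannot be regular and vanish on $\G$.
\end{proof}

\begin{theorem}\label{criterion}
Let $(Z,B)$ be an LC pair and let $C\subseteq Z$ be a closed set containing $\Ndlt(Z,B)$. Let $P$ be a nef $\Q$-Cartier divisor such that:
\begin{enumerate}
\item $P$ is saturated for $(Z,B)$;
\item for some $t\in\Q$ the divisor $H:=tP-(K_Z+B)$ is nef and big, and it is big on every LC center not contained in $C$;
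\item $P_{|C}$ is semiample.
\end{enumerate}
Then $P$ is semiample.
\end{theorem}

\begin{proof}
As $P$ is nef, we may increase $t$ and assume $t>0$. Replacing $P$ by a multiple and rescaling $t$, we may also assume that $k=1$ in Definition \ref{sat}, that $\cO_Z(P)_{|C}$ is globally generated, and that the base locus of $|P|$ is the stable base locus.

Let $g:Y\to Z$ be a log-resolution which is an isomorphism over the SNC locus of $(Z,B)$. Write $K_Y+B_Y=g^*(K_Z+B)$ and $P_Y:=g^*P$, and use the notation fixed at the start of this section. Let $\G$ be the base locus of $|P_Y|$. Every section of every $\cO_Y(mP_Y)$, $m\geq 1$, vanishes on $\G$, and we have to show that $\G=\emptyset$.

Let $e$ be the canonical section of $\cO_Y(E)$. Since $g_*E=\ru{B^-}$, condition (i) gives
\begin{equation}\label{saturation}
H^0(Y,\cO_Y(mP_Y+E))=e\cdot H^0(Y,\cO_Y(mP_Y))\quad\text{for all }m\geq 1.
\end{equation}

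Let $\Sigma_0$ be the union of the strata which $g$ maps into $C$. If $W$ is a stratum not contained in $\Sigma_0$, then $g(W)$ is either $Z$ or an LC center not contained in $C$. So $g$ is an isomorphism over the generic point of $g(W)$, and $(g^*H)_{|W}$ is nef and big by (ii). Thus Lemma \ref{extension} applies to every union of strata containing $\Sigma_0$.

\smallskip
\emph{Step 1: $\G$ does not meet $\Sigma_0$.}
Let $y\in\Sigma_0$ and $m\geq t$. Pulling back from $C$, we find a section $u$ of $\cO_{\Sigma_0}(mP_Y)$ with $u(y)\neq 0$. By Lemma \ref{extension} the section $eu$ extends to $Y$. By \eqref{saturation} the extension is $ev$, with $v\in H^0(Y,\cO_Y(mP_Y))$. As $\Sigma_0$ is reduced and $e$ vanishes identically on no stratum, $v_{|\Sigma_0}=u$. Hence $y\notin\G$.

\smallskip
\emph{Step 2: $\G$ is empty.}
Otherwise let $W$ be minimal among the strata meeting $\G$ (possibly $W=Y$). Then $\partial W\cap\G=\emptyset$, and $W\not\subseteq\Sigma_0$ by Step 1. So we can apply Lemma \ref{step} to $(W,B_W)$, taking for $\Lambda$ the restriction of $H^0(Y,\cO_Y(P_Y))$, whose zero set is $\G\cap W$. For some $m\geq t$ we obtain a rational section $s$ of $\cO_W(mP_Y)$ with
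$$\dv(s)\geq\partial W-E_{|W},$$
which is not a regular section vanishing on $\G\cap W$.

Now $e_{|W}\,s$ is a regular section of $\cO_W(mP_Y+E)$ vanishing on $\partial W$. By \eqref{sequence} with $\Sigma=\Sigma_0\cup\partial W$, it extends by zero to $\Sigma_0\cup W$. By Lemma \ref{extension} it extends further to $Y$, and by \eqref{saturation} the extension is $ev$, with $v\in H^0(Y,\cO_Y(mP_Y))$. Then $s=v_{|W}$ is regular and vanishes on $\G\cap W$, a contradiction.
\end{proof}

\section{The DLT case}

\begin{theorem}\label{dlt}
Let $(X,\D)$ be an LC pair with $\D\geq 0$, let $D$ be a $\Q$-Cartier divisor satisfying \textup{\textbf{A}} and \textup{\textbf{B}}, and let $f^*D=P+N$ be a $\Q$-CKM Zariski decomposition. Assume that:
\begin{enumerate}
\item $(Z,\D_Z^+)$ is a DLT pair;
\item $P$ is logbig for $(Z,\D_Z^+)$, or just for $(Z,\D_Z)$.
\end{enumerate}
Then $P$ is semiample and $R(X,D)$ is finitely generated.
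\end{theorem}

This contains \cite[Theorem 4.2]{Cac14}, where $\D_Z^+$ is denoted by $\mathbf{L}(\D)_Z$.

\begin{proof}
Put $B:=\D_Z-aN$. Then $B\leq\D_Z\leq\D_Z^+$, and the differences are $\Q$-Cartier. By Remark \ref{subtract}, the pair $(Z,B)$ is LC and each of its LC centers $V$ is an LC center of both $(Z,\D_Z)$ and $(Z,\D_Z^+)$, with $B=\D_Z^+$ near the generic point of $V$. Hence $P$ is logbig for $(Z,B)$ and $\Ndlt(Z,B)=\emptyset$. The divisor \eqref{identity} is the sum of $P$ and a nef divisor, so it is nef and logbig. By Lemma \ref{zariski}, Theorem \ref{criterion} applies with $t=a+1$ and $C=\emptyset$.
\end{proof}

\section{The LC case: dimension 3}

In this section the rational number $a$ may be negative.

\begin{theorem}\label{lc}
Let $(X,\D)$ be a pair with $\D\geq 0$, let $D$ be a big $\Q$-Cartier divisor, and let $f^*D=P+N$ be a $\Q$-CKM Zariski decomposition. Assume that, for some $a\in\Q$:
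\begin{enumerate}
\item $aD-(K_X+\D)$ is nef;
\item $(Z,\D_Z-aN)$ is LC and $P$ is logbig for it;
\item $C:=\Ndlt(Z,\D_Z-aN)$ has dimension at most one or, more generally, $P_{|C}$ is semiample.
\end{enumerate}
Then $P$ is semiample and $R(X,D)$ is finitely generated.
\end{theorem}

\begin{proof}
The irreducible components of $C$ are LC centers. If $\dim C\leq 1$, then by (ii) the divisor $P$ has positive degree on each curve in $C$, so $P_{|C}$ is ample. Thus $P_{|C}$ is semiample in all cases. The divisor \eqref{identity} is nef and logbig by (i) and (ii), and we conclude by Lemma \ref{zariski} and Theorem \ref{criterion}.
\end{proof}

The following is \cite[Corollary 5.6]{Cac14}.

\begin{corollary}\label{dim3}
Let $(X,\D)$ be a pair with $\D\geq 0$ and $\dim X\leq 3$. Let $D$ be a big $\Q$-Cartier divisor with $aD-(K_X+\D)$ nef for some $a\in\Q$, and let $f^*D=P+N$ be a $\Q$-CKM Zariski decomposition. Assume one of the following:
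\begin{enumerate}
\item $(X,\D)$ is LC, $a\geq 0$ and $P$ is logbig for $(Z,\D_Z)$;
\item $(Z,\D_Z-aN)$ is LC and $P$ is logbig for it.
\end{enumerate}
Then $P$ is semiample and $R(X,D)$ is finitely generated.
\end{corollary}

\begin{proof}
By Remark \ref{subtract}, (i) implies (ii). The set $\Ndlt(Z,\D_Z-aN)$ has codimension at least two, hence dimension at most one, so Theorem \ref{lc} applies.
\end{proof}

\section{Other hypotheses}

We close with two further results of \cite{Cac14} which follow from Theorem \ref{criterion}. Nothing above depends on this section.

\begin{remark}
The bigness assumptions in Theorem \ref{dlt} served only to make the sum \eqref{identity} logbig. They may therefore be replaced by the logbigness of the other summand $f^*(aD-(K_X+\D))$. This gives \cite[Corollary 4.3]{Cac14}.
\end{remark}

\begin{remark}
Let $(X,\D)$ be an LC pair of dimension $n$ with $\D\geq 0$. Suppose that $D$ satisfies \textbf{A} and \textbf{B} and that $\B_+(D)$ contains no LC center. By \cite[Theorem 3.5]{Cac14}, the ring $R(X,D)$ is finitely generated if $\Q$-factorial DLT pairs of log-general type have minimal models in dimension $n$ and abundance holds for semi log canonical pairs in dimension $n-1$. (These two assumptions were removed in \cite{BH14}.) We recall the reduction given in \cite{Cac14}; only the last step changes.

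Write $D\sim_\Q A+G$, with $A$ ample and $G\geq 0$ containing no LC center. For small rational $\varepsilon>0$ the pair $(X,\D+\varepsilon G)$ is LC and $(a+\varepsilon)D-(K_X+\D+\varepsilon G)$ is ample. Adding a general representative of this ample class gives an LC pair $(X,\D_0)$ with $\D_0\geq 0$ and $K_X+\D_0\sim_\Q(a+\varepsilon)D$. Every LC pair with effective boundary has a crepant $\Q$-factorial DLT model \cite[Theorem 10.4]{Fuj11}. Take such a model, then a minimal model, and then such a model again. We reach a DLT pair $(X',\D')$ with $P:=K_{X'}+\D'$ nef and big, such that $R(X',P)$ and $R(X,D)$ have isomorphic Veronese subrings.

The set $C:=\rd{\D'}$ contains all the LC centers. It is semi log canonical by adjunction \cite[Remark 1.2]{Fuj00b}, so $P_{|C}$ is semiample by the abundance assumption. Saturation is trivial because $\D'\geq 0$. Theorem \ref{criterion} with $t=2$ now shows that $P$ is semiample, in place of the appeal to \cite[Theorem 1.1]{Fuj12}.
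\end{remark}

\end{document}
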